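# A Short Proof That Llull and Copeland Voting Resist Bribery and Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe classified the complexity of bribery and of all twenty-two standard types of control for Copeland$^\alpha$ elections. Their hardness proofs branch on the tie value $\alpha$, the winner model, and the tie-handling rule. We give a short, self-contained proof of the full classification in which no reduction depends on any of these choices. We first turn vertex cover, by elementary means, into a hitting problem with a small gap. One election then settles bribery and all of voter control. Three small score tables and one gadget settle constructive candidate control.

## 1 Introduction

### 1.1 Llull's and Copeland's Election Systems

In the thirteenth century Ramon Llull proposed comparing candidates in pairs and electing the one who does best in these comparisons (see [HP01]). Copeland [Cop51] returned to the idea in 1951. The two systems differ in what a tied comparison is worth. Faliszewski et al. [FHHR08, FHHR09] placed both in a family Copeland$^\alpha$, in which a tie is worth $\alpha$ points. Llull's system has $\alpha=1$, and Copeland's is usually taken to have $\alpha=1/2$.

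### 1.2 Computational Social Choice

Bartholdi, Tovey, and Trick [BTT92] asked how hard it is to make a candidate win by adding, deleting, or partitioning candidates or voters. The destructive versions of these problems come from [HHR07], and the bribery problem from [FHH06]. For Copeland$^\alpha$, all of them were settled in [FHHR08], whose journal version is [FHHR09].

Later work refines parts of this classification. Betzler and Uhlmann [BU09] and Chen et al. [CFNT17] treat adding and deleting candidates under parameterizations such as the number of voters. Hemaspaandra, Hemaspaandra, and Menton [HHM12] show that several destructive partition problems coincide for every election system. Chavrimootoo et al. [CCF+26] study such coincidences for Llull and Copeland voting in particular. We know of no proof of the whole classification other than the original one.

### 1.3 Outline of Our Results

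We reprove the main theorem of [FHHR08] on control (Theorem 4.1 below) and its companion on bribery (Theorem 3.1), both at full strength. The only outside result we use is the NP-hardness of vertex cover. We do not revisit the microbribery or fixed-parameter results of that paper.

The hardness results of [FHHR08] are spread over eighteen theorems. Much of the branching has one cause. A set that barely covers and a set that barely fails to cover are one step apart, so it matters on which side of that step a tie falls.

We remove this cause before building any election. In our source problem, either some $\ell$ elements hit every set *twice*, or even $\ell+1$ elements miss two sets *entirely*. Each reduction can then make the favored candidate the unique winner on yes-instances and not even a co-winner on no-instances. This covers both winner models at once. The spare element absorbs the ties that arise in first rounds. The calibrated-score construction lemma of [FHHR08] and its UV technique for bribery are no longer needed.

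Several ingredients are adapted from [FHHR08]:

- padding by regular tournaments;
- letting the favored candidate tie with the candidates that represent sets;
- the rival that enforces a budget in unlimited addition of candidates;
- reducing partition to deletion, by means of a weak candidate who wins the other subelection only if few candidates or voters are sent there;
- the greedy algorithms.

Taking disjoint copies of a graph and cancelling a vote by its reversal are folklore. Theorem 4.3 is close to the coincidence results cited above, and we claim no novelty for it. Our contribution is the use of the gap and the uniform constructions that it permits.

### 1.4 Organization

Section 2 gives the definitions and the gap lemma. Section 3 treats bribery, and Section 4 treats control. Section 5 records a consequence for Condorcet elections.

## 2 Preliminaries

### 2.1 Elections

An election $(C,V)$ has a set $C$ of candidates and a collection $V$ of voters. A *rational* voter gives a strict linear order on $C$. An *irrational* voter gives an arbitrary strict preference for each pair. A set written inside a vote is listed in any fixed order.

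Candidate $c$ *defeats* $x$ if more voters prefer $c$ to $x$ than $x$ to $c$. They *tie* if neither defeats the other. A *Condorcet winner* defeats everyone else.

Fix a rational $\alpha\in[0,1]$. Let $w(c,x)$ be $1$, $\alpha$, or $0$ according as $c$ defeats, ties, or loses to $x$. For $c\in B\subseteq C$, put
$$\mathit{score}_B(c)=\sum_{x\in B-\{c\}}w(c,x).$$
The Copeland$^\alpha$ winners of $B$ are its members of highest score. A Condorcet winner is the unique winner of every subset that contains it.

### 2.2 Bribery and Control Problems

Each problem specifies an election and a distinguished candidate $p$. The *constructive* goal (CC) is that $p$ be a winner, and the *destructive* goal (DC) is that $p$ not be one. This is the *nonunique-winner model*. In the *unique-winner model*, "a winner" is replaced by "the unique winner." The possible actions are as follows, where the limit $b$ is part of the input.

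- **Bribery:** rewrite at most $b$ votes.
- **AC, AC$_{\rm u}$:** add at most $b$, respectively any number of, candidates from a given set of *spoilers*.
- **DC:** delete at most $b$ candidates other than $p$.
- **AV, DV:** add at most $b$ voters from a given pool, respectively delete at most $b$ voters.
- **PC:** split $C$ into $C_1,C_2$. The candidates promoted from $(C_1,V)$ meet all of $C_2$ in the final.
- **RPC:** split $C$ into $C_1,C_2$. The candidates promoted from $(C_1,V)$ and $(C_2,V)$ meet in the final.
- **PV:** split $V$ into $V_1,V_2$. The candidates promoted from $(C,V_1)$ and $(C,V_2)$ meet in the final.

The final uses all of $V$. Under the rule TP, every winner of a first round is promoted. Under TE, a winner is promoted only if it is unique. So a unique winner is promoted under both rules.

### 2.3 NP-Complete Problems and Reductions

Let $\tau(G)$ be the size of a smallest vertex cover of a graph $G$. Given a graph $G_0$ with $n_0$ vertices and an integer $0\le\ell_0\le n_0$, it is NP-hard to decide whether $\tau(G_0)\le\ell_0$ [Kar72]. Every reduction below starts from the following lemma.

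**Lemma 2.1.** *From $(G_0,\ell_0)$ one can compute in polynomial time a set $U$, a nonempty family $\mathcal F$ of four-element subsets of $U$, and integers $k\ge6$ and $\ell\ge8k$, such that $n=|U|=\ell+k$ is even and the following hold.*

- **Yes-case.** *If $\tau(G_0)\le\ell_0$, then some $X\subseteq U$ with $|X|=\ell$ satisfies $|A\cap X|\ge2$ for all $A\in\mathcal F$. We call such an $X$ a* double cover.
- **No-case.** *If $\tau(G_0)>\ell_0$, then every $X\subseteq U$ with $|X|\le\ell+1$ is disjoint from at least two members of $\mathcal F$.*

**Proof.** Let $q=8(n_0+1)$. Let $G$ be the disjoint union of six copies of $G_0$ and six cliques on $q+1$ vertices, so that $\tau(G)=6(\tau(G_0)+q)$. Let $U$ be the vertex set of $G$, and let
$$\mathcal F=\{e\cup f : e,f\text{ are disjoint edges of }G\},\qquad \ell=6(\ell_0+q),\qquad k=6(n_0-\ell_0+1).$$
The numerical claims are immediate.

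In the yes-case, $G$ has a vertex cover of size exactly $\ell$. It meets both $e$ and $f$, so it is a double cover.

In the no-case, $\tau(G)\ge\ell+6$. Let $|X|\le\ell+1$, and take a maximal matching $M$ of $G-X$. The endpoints of $M$ together with $X$ cover $G$, so $\ell+1+2|M|\ge\ell+6$. Hence $M$ has three edges $e,f,f'$, and $X$ misses both $e\cup f$ and $e\cup f'$. ∎

The symbols $U,\mathcal F,n,k,\ell$ keep this meaning throughout. Members of $\mathcal F$ will also serve as candidates.

### 2.4 Resistance and Vulnerability

A system is *susceptible* to a type of action if, on some instance, an action achieves a goal that the unmodified election does not. A susceptible system is *resistant* if the decision problem is NP-hard, and *vulnerable* if it is in P. All the problems here are clearly in NP.

In each of our reductions the goal fails in the unmodified election, so the yes-instances witness susceptibility. The vulnerable cases are handled in Section 4.1.1.

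Our reductions output rational voters, and our algorithms use only pairwise results. Thus every control result holds for both kinds of voters. For bribery we explicitly allow the rewritten votes to be irrational.

## 3 Bribery

**Theorem 3.1.** *For every rational $\alpha\in[0,1]$, Copeland$^\alpha$ is resistant to constructive and destructive bribery. This holds in both winner models, for rational and for irrational voters.*

We use an election that will also settle all of voter control. Let $C=\{p,r,s\}\cup\mathcal F$. Split $U$ into equal halves $U_1,U_2$, and put $\mathcal F_u=\{A\in\mathcal F:u\in A\}$. The collection $V$ has the following $2\ell+2k+2$ voters.

| Type | Number | Vote |
|---|---|---|
| (a) | one for each $u\in U_1$ | $r>s>\mathcal F-\mathcal F_u>p>\mathcal F_u$ |
| (a) | one for each $u\in U_2$ | $r>\mathcal F-\mathcal F_u>p>\mathcal F_u>s$ |
| (b) | $\ell-1$ | $p>r>s>\mathcal F$ |
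| (c) | $2$ | $\mathcal F>p>r>s$ |
| (d) | $k+1$ | $s>r>\mathcal F>p$ |

For each $A\in\mathcal F$, the numbers of voters who *disagree* with the following comparisons are:

| $r>p$ | $r>s$ | $r>A$ | $p>s$ | $s>A$ |
|---|---|---|---|---|
| $\ell+1$ | $k+1$ | $2$ | $n/2+k+1$ | $n/2+2$ |

Each number is less than $|V|/2=n+1$. So in $(C,V)$, candidate $r$ is the Condorcet winner and $p$ defeats $s$.

**Lemma 3.2.**

1. *In the yes-case, $V$ splits into $V_1,V_2$ such that $p$ is the Condorcet winner of $(C,V_1)$ and $s$ is the Condorcet winner of $(C,V_2)$. Moreover, $V_2$ consists of $2k+1$ voters of types (a) and (d).*
2. *In the no-case, let $V'$ arise from $V$ by deleting at most $2k+2$ voters and arbitrarily rewriting at most $2k+1$ votes of type (b). Then $r$ is the unique winner of $(C,V')$.*

**Proof.** (1) Let $X$ be a double cover. Let $V_1$ consist of the voters of types (b) and (c) and the type-(a) voters of the elements of $X$. Then $|V_1|=2\ell+1$. The $\ell+1$ voters of types (b) and (c) prefer $p$ to $r$ and to $s$. For each $A\in\mathcal F$, the $\ell-1$ voters of type (b) and at least two of type (a) prefer $p$ to $A$. So $p$ defeats everyone. The rest, $V_2$, has $k$ voters of type (a) and $k+1$ of type (d), so a majority of $V_2$ ranks $s$ first.

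(2) We have $|V'|\ge2\ell$. Each of the last four comparisons in the table is opposed in $V'$ by at most
$$(n/2+k+1)+(2k+1)=(\ell+7k+4)/2<\ell$$
voters. Hence $r$ and $p$ defeat $s$, and $r$ and $s$ defeat every member of $\mathcal F$. If $r$ also defeats $p$, then $r$ is the Condorcet winner.

Suppose it does not. Only the at most $\ell+1$ voters of types (b) and (c) can prefer $p$ to $r$, so at most $\ell+1$ voters of type (a) remain. Their elements miss two members of $\mathcal F$. Only the at most $\ell-1$ voters of type (b) can prefer $p$ to either of these, so $p$ loses to both.

Now every candidate other than $r$ loses at least twice, and so scores at most $|C|-3$. Candidate $r$ scores at least $|C|-2$. ∎

**Proof of Theorem 3.1.** Withhold $2k+1$ voters of type (b) from $V$, and set the limit to $2k+1$. Distinguish $p$ in the constructive problem and $r$ in the destructive one. Before any bribery, $r$ is still the Condorcet winner.

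In the yes-case, bribe the voters of $V_2$ to cast the type-(b) vote. The resulting votes are those of $V_1$, so $p$ is the unique winner.

In the no-case, consider any bribery. Since a bribed voter may keep the old vote, we may assume that exactly $2k+1$ voters are bribed. The same votes result from $V$ by deleting those voters and giving their new votes to the withheld voters. By Lemma 3.2(2), $r$ is the unique winner. ∎

## 4 Control

**Theorem 4.1.** *Let $\alpha\in[0,1]$ be rational. In both winner models, for rational and for irrational voters, Copeland$^\alpha$ is resistant (R) or vulnerable (V) to control as follows.*

| Control type | CC, $\alpha\in\{0,1\}$ | CC, $0<\alpha<1$ | DC, all $\alpha$ |
|---|---|---|---|
| AC$_{\rm u}$ | V | R | V |
| AC, DC | R | R | V |
| PC-TP, PC-TE, RPC-TP, RPC-TE | R | R | V |
| AV, DV, PV-TP, PV-TE | R | R | R |

Section 4.1 proves the first three rows, and Section 4.2 proves the last. All statements below are for both winner models, and for every $\alpha$ unless a range is given.

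### 4.1 Candidate Control

For $B\subseteq C$ containing $p$ and another candidate $c$, define the *lead* of $c$ in $B$ as
$$\mathit{lead}_B(c)=\mathit{score}_B(c)-\mathit{score}_B(p)=w(c,p)-w(p,c)+\sum_{x\in B-\{p,c\}}\bigl(w(c,x)-w(p,x)\bigr).\tag{1}$$
Say that $c$ *blocks* in $B$ if its lead is positive, or, in the unique-winner model, nonnegative. The constructive goal holds exactly when nobody blocks.

#### 4.1.1 Destructive Candidate Control

One example gives susceptibility in all the vulnerable cases. Let $p$ defeat three candidates who defeat one another cyclically. Let those three defeat $d$, and let $d$ defeat $p$. (Lemma 4.4 supplies the voters.) Then $p$ is the unique winner of $\{p\}$ and of the whole election, but loses $\{p,d\}$. So adding $d$ to $\{p\}$, deleting the cycle, or holding $\{p,d\}$ as a first round stops $p$. Adding the cycle to $\{p,d\}$ makes $p$ win.

**Theorem 4.2.** *Copeland$^\alpha$ is vulnerable to DCAC, DCAC$_{\rm u}$, and DCDC.*

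**Proof.** Try each $c\ne p$ as the blocker. If $c$ is a spoiler, first spend one addition on $c$, provided the limit allows it. By (1), every other candidate contributes a fixed term to the lead of $c$. So the lead is maximized by adding the spoilers with the largest positive terms, or deleting the candidates with the most negative terms, up to the limit. Accept if some $c$ then blocks. ∎

**Theorem 4.3.** *Copeland$^\alpha$ is vulnerable to DCPC and DCRPC, under both TP and TE.*

**Proof.** If $p$ is a Condorcet winner, control is impossible. Otherwise the set $T$ of candidates other than $p$ whom $p$ does not defeat is nonempty. Under TE, the choice $C_1=\{p,c\}$ with $c\in T$ eliminates $p$.

Under TP, use Theorem 4.2 to look for a set $B\ni p$ of which $p$ is not a winner. If there is one, then $C_1=B$ eliminates $p$. If not, $p$ is a winner of every subset containing it, so control is impossible in the nonunique-winner model. In this last situation $p$ ties with all of $T$, and we show that control succeeds in the unique-winner model.

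Let $\alpha<1$. If some $c\in T$ defeated some $d\in T$, then in $\{p,c,d\}$ candidate $c$ would score $1+\alpha$ and $p$ only $2\alpha$. So all contests within $T\cup\{p\}$ are ties. The partition $(C-T,T)$ produces the final $T\cup\{p\}$, in which everyone wins.

Let $\alpha=1$. Since $p$ never loses, the winners of a set containing $p$ are its undefeated members. Choose $c\in T$, undefeated in $C$ if possible, and use the partition $(C-\{c\},\{c\})$. If $c$ is undefeated in $C$, it is a winner of the final. If not, then $p$ is the only candidate undefeated in $C$. Each finalist other than $p$ and $c$ is undefeated in $C-\{c\}$, and so must lose to $c$. Again $c$ is a winner of the final. ∎

#### 4.1.2 Constructing Instances of Elections

**Lemma 4.4** (McGarvey [McG53]). *Any prescription of wins, losses, and ties for the pairs of candidates can be realized by rational voters in polynomial time.*

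**Proof.** For each prescribed win of $c$ over $d$, take the votes $c>d>L$ and $\overleftarrow{L}>c>d$. Here $L$ lists the other candidates and $\overleftarrow{L}$ is its reverse. The two votes cancel on every other pair. ∎

The *regular tournament* of size $2t+1$ has the residues modulo $2t+1$ as its members, and $i$ defeats $i+1,\dots,i+t$. Every member has exactly $t$ wins.

**Lemma 4.5.** *Suppose we are given* contenders*, among them $p$, and* helpers*, with a prescribed result for each contender against each helper. In polynomial time we can add a set $P$ of candidates and build an election that has these results and satisfies the following for every $B\ni p$.*

1. *The lead of a contender $c\in B-\{p\}$ is the sum of $w(c,x)-w(p,x)$ over the helpers $x\in B$.*
2. *If $P\subseteq B$, then every noncontender in $B$ has negative lead.*

**Proof.** Let $t$ be the total number of contenders and helpers, and let $P$ be the regular tournament of size $2t+1$. Contenders defeat all of $P$, and members of $P$ defeat all helpers. Any two contenders tie, as do any two helpers. Part 1 follows from (1). If $P\subseteq B$, then $p$ scores at least $2t+1$, while every noncontender scores at most $2t$. ∎

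#### 4.1.3 Constructive Candidate Control

**Theorem 4.6.** *Copeland$^\alpha$ is resistant to CCDC and CCAC. For $0<\alpha<1$, it is also resistant to CCAC$_{\rm u}$.*

**Proof.** Apply Lemma 4.5 to the appropriate block of the table below. The contenders are $p$, the members of $\mathcal F$, and, for AC$_{\rm u}$ only, a candidate $r$. An entry $1$, $\alpha$, or $0$ means that the contender defeats, ties, or loses to the helper.

| Problem | Helper | $p$ | $A\in\mathcal F$ | $r$ |
|---|---|---|---|---|
| DC | $u\in U$ | $0$ | $1$ if $u\in A$, else $0$ | |
| | $z_1,z_2,z_3$ | $1$ | $0$ | |
| AC | $u\in U$ | $1$ | $0$ if $u\in A$, else $1$ | |
| | $z$ | $0$ | $1$ | |
| AC$_{\rm u}$ | $u\in U$ | $\alpha$ | $0$ if $u\in A$, else $\alpha$ | $1$ |
| | $z$ | $0$ | $\alpha$ | $0$ |
| | $y_1,\dots,y_{\ell+1}$ | $1$ | $1$ | $\alpha$ |

For DC and AC the limit is $\ell$. For AC and AC$_{\rm u}$ the spoilers are the elements of $U$. After a set $X\subseteq U$ is deleted or added, respectively, the leads are
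$$\begin{aligned}
\text{DC and AC:}\quad&\mathit{lead}(A)=1-|A\cap X|;\\
\text{AC}_{\rm u}\text{:}\quad&\mathit{lead}(A)=\alpha\,(1-|A\cap X|),\qquad \mathit{lead}(r)=(1-\alpha)(|X|-\ell-1).
\end{aligned}$$
In the yes-case, a double cover makes all leads negative, so $p$ is the unique winner.

Consider the no-case for the two adding problems. If $|X|\le\ell+1$, then $X$ misses some $A$, whose lead is positive. A larger $X$ is allowed only in AC$_{\rm u}$, where it gives $r$ a positive lead.

For DC we prove slightly more than is needed here:

> $(\ast)$ In the no-case, after at most $\ell+1$ candidates other than $p$ are deleted, some remaining candidate has positive lead.

Let $X$ consist of the deleted elements of $U$ and one element of each deleted member of $\mathcal F$. Then $|X|\le\ell+1$, so $X$ misses some $A\in\mathcal F$. Neither $A$ nor any of its four elements was deleted. Its lead is therefore at least $4-3>0$. ∎

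**Theorem 4.7.** *For $\alpha\in\{0,1\}$, Copeland$^\alpha$ is vulnerable to CCAC$_{\rm u}$.*

**Proof.** Every value of $w$ is $0$ or $1$. By (1), adding a spoiler $x$ with $w(p,x)=0$ lowers nobody's lead, so such spoilers may be discarded. Adding any of the remaining spoilers raises nobody's lead.

Let $C$ be the set of original candidates, and start with the set $X$ of all remaining spoilers. While some member of $X$ blocks in $C\cup X$, remove it from $X$. Accept if nobody blocks at the end.

Acceptance is clearly correct. Conversely, let $Y$ be a successful set of remaining spoilers. As long as $Y\subseteq X$, no member of $C\cup Y$ blocks in $C\cup X$. Thus no member of $Y$ is ever removed. At the end, nobody in $C$ or in $X$ blocks. ∎

**Theorem 4.8.** *Copeland$^\alpha$ is resistant to CCPC and CCRPC, under both TP and TE.*

**Proof.** Let $C_0$ be the candidate set of the DC election of Theorem 4.6, with the same pairwise results. Add candidates $g$ and $h$ and a regular tournament $D$ of size $2\ell+9$. The new results are as follows.

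- Each member of $D\cup\{h\}$ defeats all of $C_0$.
- Each member of $C_0\cup\{h\}$ defeats $g$.
- Candidate $g$ defeats all of $D$.
- Candidate $h$ loses to exactly $\ell+2$ members of $D$ and defeats the others.

Consider a set $Q\ni h$. Put $X=Q\cap C_0$ and $\delta=|Q\cap D|$. Let $\gamma=1$ if $g\in Q$, and $\gamma=0$ otherwise. For those of $g$, $d\in D$, and $x\in X$ that lie in $Q$, the scores in $Q$ satisfy
$$\begin{aligned}
\mathit{score}(h)&\ge\delta+\gamma+|X|-(\ell+2), &\qquad \mathit{score}(g)&=\delta,\\
\mathit{score}(d)&\le\ell+5+|X|, &\qquad \mathit{score}(x)&\le|X|.
\end{aligned}\tag{2}$$
The bound for $h$ is an equality when $D\subseteq Q$.

*Yes-case.* Let $X$ be a double cover, and take $C_1=D\cup\{g,h\}\cup X$ and $C_2=C_0-X$. By (2), $g$ scores $2\ell+9$ in $C_1$ and everyone else scores at most $2\ell+8$. So $g$ alone is promoted from $C_1$. Candidate $p$ is the unique winner of $C_2$, and all of $C_2$ defeats $g$. Hence $p$ is the unique winner of the final, which is $C_2\cup\{g\}$ for PC and $\{p,g\}$ for RPC.

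*No-case.* Suppose that $p$ is a winner of the final. Then $p$ is a winner of every round $R$ in which it takes part. In such a round $p$ earns points only against $C_0-\{p\}$ and $g$, so it scores at most $|R\cap C_0|$. If $h$ were in $R$, it would defeat all those opponents and $p$ as well, and so outscore $p$. If two members of $D$ were in $R$, the one that defeats the other would score at least $|R\cap C_0|+1$. Thus $R$ excludes $h$ and contains at most one member of $D$.

It follows that $h$ plays in a first round $Q$ without $p$ and is not promoted. All candidates outside $Q$ play together with $p$ in some round $R$. For RPC this is the other first round, and for PC it is the final. Hence $\delta\ge2\ell+8$.

If $|X|\ge\ell+2$, then (2) gives both $\mathit{score}(h)\ge\delta+\gamma$ and $\mathit{score}(h)\ge\ell+6+|X|$. This makes $h$ the unique winner of $Q$, which is impossible because $h$ is not promoted.

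So $|X|\le\ell+1$, and $R$ omits at most $\ell+1$ members of $C_0$. By $(\ast)$, some candidate outscores $p$ in $R\cap C_0$. All members of $C_0$ have the same results against $D\cup\{g,h\}$, so that candidate also outscores $p$ in $R$. This is a contradiction. ∎

### 4.2 Voter Control

**Theorem 4.9.** *Copeland$^\alpha$ is resistant to constructive and destructive control of types DV, AV, PV-TP, and PV-TE.*

**Proof.** Use the election $(C,V)$ of Section 3. Distinguish $p$ in the constructive problems and $r$ in the destructive ones. It suffices to show that some action makes $p$ the unique winner in the yes-case, and that every action leaves $r$ the unique winner in the no-case.

*Deleting voters.* With limit $2k+1$, both statements are given by Lemma 3.2.

*Adding voters.* Keep this limit, and let the pool contain the reversal of each vote in $V$. Adding the reversal of a vote changes every pairwise margin exactly as deleting that vote does. So this case is the same as the previous one.

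*Partitioning voters.* In the yes-case, the partition of Lemma 3.2(1) promotes exactly $p$ and $s$, and $p$ defeats $s$ in the final.

In the no-case, take any partition. Since $r$ defeats $p$ in $V$, it does so in one of the two parts, say $V''$. Suppose $|V''|\ge2k+3$. At most $k+1$ voters prefer any given candidate in $\{s\}\cup\mathcal F$ to $r$, so $r$ is the Condorcet winner of $(C,V'')$. If instead $|V''|\le2k+2$, then $r$ is the unique winner of the other part by Lemma 3.2(2). Either way $r$ is promoted. As the Condorcet winner of $(C,V)$, it is then the unique winner of the final. ∎

Theorems 4.2, 4.3, and 4.6–4.9 together prove Theorem 4.1.

## 5 Control in Condorcet Elections

In a Condorcet election, the Condorcet winner wins if there is one, and otherwise nobody does. The next result was stated in [BTT92], and its proof for strict preferences was repaired in [FHHR08]. It follows from the same election.

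**Corollary 5.1.** *Condorcet elections are resistant to constructive control by deleting voters and by partitioning voters.*

**Proof.** The yes-case actions in Theorem 4.9 produce a Condorcet winner in every round, and $p$ wins the last one. In the no-case, Lemma 3.2(2) shows that $p$ is not a Condorcet winner after at most $2k+2$ voters are deleted. This settles deletion.

For partition, $p$ cannot be promoted from a part $V''$ in which $r$ defeats it. It can be promoted from the other part only if $|V''|\ge2k+3$. But then $r$ is promoted from $V''$ and defeats $p$ in the final. ∎

## 6 Conclusions

The value of a tie affects the classification only for constructive control by unlimited addition of candidates. Our reductions reflect this. The instances they output do not depend on $\alpha$, and the only restriction on $\alpha$ comes from the two factors $\alpha$ and $1-\alpha$ in the proof of Theorem 4.6. It would be interesting to see whether Lemma 2.1 similarly merges the winner models and tie-handling rules for other systems based on pairwise contests.
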